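\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cAP}{\mathcal{AP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}

\title[Compact extensions: a short proof]{A short proof of the characterization of compact extensions of tracial $W^*$-dynamical systems}
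\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jamneshan and Spaas characterized compact extensions of tracial $W^*$-dynamical systems by conditional Hilbert--Schmidt operators and by finitely generated invariant modules. We give a short proof of their theorem, for arbitrary discrete groups and arbitrary tracial von Neumann algebras. It rests on one observation: an orbit within $\eps$ of a module with $n$ generators is within $\sqrt2\,\eps$ of an invariant module with $2n$ generators.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $\Gamma$ be a discrete group, $N$ a von Neumann algebra with a faithful normal tracial state $\tau$, and $\sigma$ a $\tau$-preserving action of $\Gamma$ on $N$. These data form a \emph{tracial $W^*$-dynamical system}. We fix a $\Gamma$-invariant unital von Neumann subalgebra $Q\subset N$ and regard $N$ as an \emph{extension} of $Q$. Nothing is assumed to be countable, separable or ergodic.

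For abelian $N$ this is the setting of Furstenberg--Zimmer theory, whose structured building blocks are the compact extensions. They can be recognized from orbits, from invariant kernels, or from invariant modules of finite rank. The agreement of these descriptions is in Furstenberg's book \cite[\S 6.3]{Fu}. Jamneshan \cite[Theorem 4.1]{Ja} proved it for arbitrary groups and probability spaces, and Haase and Kreidler \cite{HK} gave a treatment through Kaplansky--Hilbert modules. For non-commutative $N$, invariant modules and invariant elements of the basic construction were studied in \cite{Po,AET,Jo,DK}, and relatively almost periodic elements in \cite{CD,BCC}. Jamneshan and Spaas \cite{JS,JSc} showed that the three descriptions still agree. This note simplifies the proof of that result. It does not treat their theorems on joinings and Host--Kra--Ziegler factors.

\subsection*{Main results}

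A vector of $L^2(N)$ is \emph{almost periodic relative to $Q$} if its orbit can be approximated, uniformly and to any accuracy, by combinations of finitely many fixed vectors with bounded coefficients in $Q$ (Definition~\ref{def:ap}). The extension is \emph{compact} if every vector has this property. We write $HS_Q$ for the conditional Hilbert--Schmidt operators (Subsection~\ref{ssec:HS}).

\begin{mthm}[{Jamneshan--Spaas \cite[Theorem A]{JS}}]\label{thm:A}
The following conditions are equivalent.
\begin{enumerate}
\item The extension $Q\subset N$ is compact.
\item The vectors $K\xi$, with $K\in HS_Q$ $\Gamma$-equivariant and $\xi\in L^2(N)$, span a dense subspace of $L^2(N)$.
\item The union of the finitely generated $\Gamma$-invariant right (equivalently, left) $Q$-submodules is dense in $L^2(N)$.
\end{enumerate}
\end{mthm}

The proof in \cite{JS} runs through $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$, and the first two implications both take work.\footnote{Our description follows the arXiv text of \cite{JS}. Of the corrigendum \cite{JSc} we have seen only the opening summary.} The first averages kernels $f\otimes_Q f^*$ in a Connes fusion product, and shows by a weak mixing estimate that an element orthogonal to the vectors in (2) vanishes. The second extracts finitely generated modules from an arbitrary equivariant operator in $HS_Q$. It uses conditional Bessel and Cauchy--Schwarz inequalities, the center-valued trace, and a finite generation criterion from \cite{AP} (see also Remark~\ref{rem:order}).

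We go around the cycle in the other direction. Then $(3)\Rightarrow(2)$ is immediate, $(2)\Rightarrow(1)$ is the usual finite rank approximation of a Hilbert--Schmidt operator, and $(1)\Rightarrow(3)$ follows at once from the next statement.

\begin{mthm}\label{thm:B}
Let $S\subset L^2(N)$ be a $\Gamma$-invariant set, and let $V$ be a right $Q$-submodule generated by $n$ vectors, with $\dist(s,V)\le\eps$ for all $s\in S$. Then there is a $\Gamma$-invariant right $Q$-submodule $W$, generated by $2n$ vectors, with $\dist(s,W)\le\sqrt2\,\eps$ for all $s\in S$.
\end{mthm}

The idea is to average the projection onto $V$. Having $n$ generators and being close to $S$ can both be written as linear inequalities for this projection, so both survive averaging. Passing to a spectral projection costs a factor $2$ in each inequality. This one step replaces the two substantial implications above. It needs no fusion products, weak mixing estimate or center-valued trace, and it bounds the number of generators.

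The tools are not new. Taking an element of minimal norm in a convex subset of the basic construction, and then a spectral projection, goes back to Christensen \cite{Ch}. It is a staple of Popa's work (see \cite[\S 2]{Po}) and is used in \cite{JS}. Weinstein \cite[Appendix]{We} averages subspaces through their projections in a similar way. Our criterion for finite generation is a form of a classical one \cite[Proposition 9.3.2]{AP}, and we prove it from the comparison theorem, which Jolissaint \cite{Jo} also applied to invariant modules. What we add is the choice of the convex set, which carries the number of generators through the averaging. We do not know of an earlier statement of Theorem~\ref{thm:B}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} recalls the basic construction and its trace, and proves the criterion for finite generation. Section~\ref{sec:compact} proves both theorems and recovers the answer to a question of Austin, Eisner and Tao. No result of \cite{JS} is used.

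\section{Preliminaries}\label{sec:prelim}

\subsection{von Neumann algebras}

We write $\hat x$ for the image of $x\in N$ in $L^2(N)$. Let $e$ be the projection onto $L^2(Q)$, and put $\rho(a)\xi=\xi a$ for $a\in Q$. The \emph{basic construction} is $M=\langle N,e\rangle=\rho(Q)'$. Its center is $\rho(\cZ(Q))$, and $a\mapsto ae$ is an isomorphism of $Q$ onto $eMe$; see \cite[\S 9.4]{AP}.

A \emph{submodule} is a closed right $Q$-submodule $V\subset L^2(N)$, that is, the range of a projection $P_V\in M$. It is \emph{generated} by $\eta_1,\dots,\eta_n$ if it is the closure of $\sum_j\eta_jQ$. Generators are allowed to be zero.

The action extends to unitaries $u_\gamma$ on $L^2(N)$. These fix $\hat 1$, commute with $e$, and satisfy $u_\gamma\rho(a)u_\gamma^*=\rho(\sigma_\gamma(a))$. Hence $\Gamma$ acts on $M$ by $\alpha_\gamma(T)=u_\gamma Tu_\gamma^*$. The fixed points of $\alpha$ are called \emph{equivariant}.

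We use two textbook facts about projections $p,q$ in a von Neumann algebra \cite[\S V.1]{Tak}. The \emph{comparison theorem} provides a central projection $c$ with $pc\precsim qc$ and $q(1-c)\precsim p(1-c)$. Also $p\vee q-q\precsim p$, so every trace is subadditive on finite suprema of projections.

\subsection{Conditional Hilbert--Schmidt operators}\label{ssec:HS}

This subsection is standard \cite[\S 8.4]{AP}. We include the short arguments to make clear that separability plays no role.

A \emph{conditionally orthonormal family} consists of vectors $\xi_i=v_i\hat1$, where the $v_i\in M$ are non-zero partial isometries with $v_i^*v_i\le e$ and mutually orthogonal ranges. This is the usual notion, with $v_i$ the extension of $\hat a\mapsto\xi_ia$. The family is a \emph{basis} if $\sum_iv_iv_i^*=1$. Every family extends to a basis by Zorn's lemma. Indeed, if $f=1-\sum_iv_iv_i^*\neq0$, then $fxe\ne0$ for some $x\in N$, and the polar part of $fxe$ can be added to the family.

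Fix a basis $(\xi_i)_{i\in I}$ and put
\begin{equation}\label{eq:trace}
\Tr(T)=\sum_i\langle\xi_i,T\xi_i\rangle\in[0,\infty]\qquad(T\in M_+).
\end{equation}
Let $(w_j\hat1)_j$ be any basis and $K\in M$. Since $w_j^*Kv_i\in eMe=Qe$ and $\tau$ is a trace,
\[
\sum_i\|Kv_i\hat1\|_2^2=\sum_{i,j}\|w_j^*Kv_i\hat1\|_2^2=\sum_{i,j}\|v_i^*K^*w_j\hat1\|_2^2=\sum_j\|K^*w_j\hat1\|_2^2.
\]
So $\Tr$ is a normal trace that does not depend on the basis. It is faithful because the $\xi_i$ generate $L^2(N)$, and it is $\alpha$-invariant because each $u_\gamma$ maps bases to bases.

An operator $K\in M$ belongs to $HS_Q$ if $\sum_{\xi\in\Omega}\norm{K\xi}_2^2<\infty$ for every conditionally orthonormal family $\Omega$. By the above, this means $\Tr(K^*K)<\infty$. The vector $K\xi$ is written $K\ast_Q\xi$ in \cite{JS}.

Computing in a basis that contains $\hat1$, we get $\Tr(e\rho(z))=\tau(z)$ for every projection $z\in\cZ(Q)$. We also get, for $K\in HS_Q$ and $x\in N$,
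\begin{equation}\label{eq:HS}
\norm{K\hat x}_2^2\le\Tr(x^*K^*Kx)=\Tr(Kxx^*K^*)\le\norm{x}^2\Tr(K^*K).
\end{equation}

\subsection{Finitely generated modules}

\begin{lemma}\label{lem:gen}
Let $p\in M$ be a projection and $n\ge1$. The range of $p$ is generated by $n$ vectors if and only if
\begin{equation}\label{eq:gen}
\Tr(p\rho(z))\le n\tau(z)\quad\text{for all projections }z\in\cZ(Q).
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta\in L^2(N)$. Write the normal positive functional $aa^*\mapsto\norm{\eta a}_2^2$ on $Q$ as $\tau(h\,\cdot)$ with $h\in L^1(Q)_+$. Then $h^{1/2}a\mapsto\eta a$ is an isometric module map from a subspace of $L^2(Q)$ onto $\eta Q$, so $P_{\overline{\eta Q}}\precsim e$. If the range of $p$ has $n$ generators, then $p\rho(z)$ is therefore a supremum of $n$ projections $\precsim e\rho(z)$. This gives \eqref{eq:gen}.

Conversely, assume \eqref{eq:gen}. Equip the matrix algebra $M_n(M)$ with the sum of the traces of the diagonal entries, and compare $P=\diag(p,0,\dots,0)$ with $E=\diag(e,\dots,e)$. There is a projection $z\in\cZ(Q)$ such that
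\[
P\rho(1-z)\precsim E\rho(1-z)\quad\text{and}\quad E\rho(z)\precsim P\rho(z).
\]
The projection $E\rho(z)$ has the finite trace $n\tau(z)$, and $P\rho(z)$ has trace at most $n\tau(z)$. By faithfulness, the second relation is an equivalence. Hence $P\precsim E$, say $ww^*=P$ and $w^*w\le E$. The entries $w_1,\dots,w_n$ of the first row of $w$ lie in $pMe$ and satisfy $\sum_jw_jw_j^*=p$. So the range of $p$ is $\sum_jw_jL^2(Q)$, which is generated by $w_1\hat1,\dots,w_n\hat1$.
\end{proof}

\section{Compact extensions}\label{sec:compact}

We use the definition of \cite[\S 3]{JS}, written out in terms of coefficients.

\begin{definition}\label{def:ap}
A vector $\xi\in L^2(N)$ is \emph{almost periodic relative to $Q$} if for every $\eps>0$ there are $\eta_1,\dots,\eta_n\in L^2(N)$ and elements $a_j(\gamma)\in Q$, with $\sup_{j,\gamma}\norm{a_j(\gamma)}<\infty$, such that
\[
\Big\|u_\gamma\xi-\sum_{j=1}^n\eta_ja_j(\gamma)\Big\|_2\le\eps\qquad\text{for all }\gamma\in\Gamma.
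\]
We denote the set of such vectors by $\cAP$. The extension is \emph{compact} if $\cAP=L^2(N)$.
\end{definition}

Approximations of this kind can be added, and the $u_\gamma$ are isometries. Thus $\cAP$ is a closed linear subspace.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\cC$ be the set of $T\in M$ with $0\le T\le1$ such that
\begin{align}
\Tr(T\rho(z))&\le n\tau(z)&&\text{for all projections }z\in\cZ(Q),\label{eq:small}\\
\langle s,(1-T)s\rangle&\le\eps^2&&\text{for all }s\in S.\label{eq:close}
\end{align}
This set is convex, and it contains $P_V$ by Lemma~\ref{lem:gen}. It is $\alpha$-invariant, because $\Tr$, $\tau$, $\cZ(Q)$ and $S$ are invariant. By \eqref{eq:trace}, the left side of \eqref{eq:small} is a sum of non-negative functions of $T$ that are continuous in the weak operator topology. Hence $\cC$ is closed in that topology, and so compact.

On $\cC$, the function $T\mapsto\Tr(T^2)=\sum_i\norm{T\xi_i}_2^2$ is lower semicontinuous and bounded by $n$. So it attains a minimum, at a point $T$ that is unique by the parallelogram law. The function is $\alpha$-invariant, so $T$ is equivariant. The spectral projection $q=1_{[1/2,1]}(T)\in M$ is then equivariant too, and
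\[
q\le2T,\qquad 1-q\le2(1-T).
\]
Let $W$ be the range of $q$. By the first inequality, \eqref{eq:small} and Lemma~\ref{lem:gen}, it is generated by $2n$ vectors. By the second inequality and \eqref{eq:close}, we have $\dist(s,W)^2=\langle s,(1-q)s\rangle\le2\eps^2$ for all $s\in S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\cF$ be the closure of the union of the finitely generated $\Gamma$-invariant right submodules. Let $\cR$ be the closed linear span of the ranges of the equivariant operators in $HS_Q$. We show that $\cAP=\cF=\cR$ for every extension, compact or not.

$\cAP\subset\cF$. Let $\xi\in\cAP$ and $\eps>0$. Apply Theorem~\ref{thm:B} to the orbit of $\xi$ and the submodule generated by the vectors $\eta_j$ of Definition~\ref{def:ap}. It gives $\dist(\xi,\cF)\le\sqrt2\,\eps$, and $\eps$ is arbitrary.

$\cF\subset\cR$. If $W$ is invariant and finitely generated, then $P_W$ is equivariant and has finite trace by Lemma~\ref{lem:gen}. Thus $P_W\in HS_Q$ and $W\subset\cR$.

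$\cR\subset\cAP$. Since $\cAP$ is a closed subspace, it suffices to show that $K\hat x\in\cAP$ for equivariant $K\in HS_Q$ and $x\in N$ with $\norm x\le1$. Given $\eps>0$, choose a finite set $F\subset I$ with $\sum_{i\notin F}\norm{K\xi_i}_2^2\le\eps^2$, and put $p=\sum_{i\in F}v_iv_i^*$. For $\gamma\in\Gamma$, write $v_i^*\sigma_\gamma(x)e=a_i(\gamma)e$, where $a_i(\gamma)\in Q$ and $\norm{a_i(\gamma)}\le1$. Then $pu_\gamma\hat x=\sum_{i\in F}\xi_ia_i(\gamma)$. As $K$ commutes with $u_\gamma$ and with $\rho(Q)$, inequality \eqref{eq:HS} for $K(1-p)$ and $\sigma_\gamma(x)$ gives
\[
\Big\|u_\gamma K\hat x-\sum_{i\in F}(K\xi_i)a_i(\gamma)\Big\|_2^2
=\norm{K(1-p)u_\gamma\hat x}_2^2
\le\sum_{i\notin F}\norm{K\xi_i}_2^2\le\eps^2.
\]

This proves the theorem for right modules. The antiunitary $\hat x\mapsto\widehat{x^*}$ commutes with every $u_\gamma$ and exchanges finitely generated right and left $Q$-submodules. So the two versions of (3) are equivalent.
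\end{proof}

\begin{remark}\label{rem:order}
The direction of the cycle matters, because finite trace does not imply finite generation. Let $\Gamma$ be trivial, let $Q=\ell^\infty(\{1,2,\dots\})$ with weights $2^{-k}$, and let $N=Q\,\bar\otimes\,L^\infty[0,1]$. Take a submodule $V$ whose fiber over $k$ has dimension $k$. Then $\Tr(P_V)=2$, but \eqref{eq:gen} fails for every $n$. So the spectral subspaces of an equivariant $K\in HS_Q$ need not be finitely generated, even away from $0$. In particular, the uniform center-valued bound stated in \S 2.7 of the arXiv text of \cite{JS} does not hold for all $K\in HS_Q$. That route to $(2)\Rightarrow(3)$ needs a further cut by invariant central projections (compare \cite[Appendix A]{Va}). In our proof, \eqref{eq:small} supplies the bound from the start.
\end{remark}

The equality $\cR=\cF$ also answers \cite[Question 4.3]{AET}. The result is stated by Jolissaint \cite[Proposition 2]{Jo} and by Jamneshan and Spaas \cite[\S 3]{JS}.

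\begin{corollary}
Let $V$ be a $\Gamma$-invariant submodule with $\Tr(P_V)<\infty$, and let $\eps>0$. Then $V$ contains a finitely generated $\Gamma$-invariant submodule $V_1$ with $\Tr(P_V-P_{V_1})<\eps$.
\end{corollary}

\begin{proof}
We have $V\subset\cR=\cF$. If $W$ is finitely generated and invariant, then so is $\overline{P_VW}\subset V$. Hence the finitely generated invariant submodules of $V$ have dense union in $V$. They form an upward directed family, so their projections increase to $P_V$. The claim follows from the normality of $\Tr$.
\end{proof}

\end{document}
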